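\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A local covering theorem for the cube\\ and depth-three circuits for parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paturi and Saks constructed majority circuits of depth three that compute the
parity of $n$ bits with $O(n^{3/2})$ wires. The best known lower bound is
$n^{4/3-o(1)}$. For majority circuits we raise it to $n^{7/5-o(1)}$. We obtain
the optimal bound $n^{3/2-o(1)}$ for layered circuits whose middle gates have
comparable fan-ins, as they do in the construction. The main tool is a
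nonvanishing criterion in the spirit of Alon's Nullstellensatz: hyperplanes
with small integer coefficients cannot cover the discrete cube unless some
single variable carries a large load. This criterion makes no assumption on
the coefficients of the product of the linear forms.
\end{abstract}

\section{Introduction}

Alon's Nullstellensatz \cite{Alon}, and its extension to multisets by K\'os and
R\'onyai \cite{KR}, produce a point of a grid at which a polynomial does not
vanish, provided that a suitable coefficient is nonzero. A basic application is
to coverings of the cube by hyperplanes \cite{AF}. For a product of linear forms
the relevant coefficients are permanents, and these are hard to control when the
forms have mixed signs. We give a criterion that looks only at the supports of
the forms, and we apply it to an old problem on threshold circuits.

\medskip

We first fix some notation. Throughout, $n$ is sufficiently large and
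$$L=\exp\sqrt{\ln n\,\ln\ln n}.$$
Thus $L=n^{o(1)}$, while $L$ exceeds every fixed power of $\ln n$. A {\em form}
is a polynomial $\ell(x)=\sum_i a_{\ell i}x_i-b_\ell$ with integer coefficients
and nonempty {\em support} $S_\ell=\{i: a_{\ell i}\ne0\}$. For a finite family
$\cR$ of forms, with repetitions allowed, the {\em load} of the variable $i$ is
$$\sum_{\ell\in\cR:\ i\in S_\ell}\frac1{|S_\ell|}.$$
The loads of all the variables add up to $|\cR|$.

\begin{theorem}\label{cover}
There is an absolute constant $C_0$ with the following property. Let $\cR$ be a
family of forms in $x_1,\dots,x_n$ with $|a_{\ell i}|\le L$ for all $\ell,i$, in
which every load is at most $L^{-C_0}$. Then there is a point of $\{0,1\}^n$ at
which no member of $\cR$ vanishes.
\end{theorem}

\begin{remark}
If all $a_{\ell i}$ are nonnegative, then loads at most $1$ suffice. Indeed,
Hall's theorem gives a square-free monomial of top degree in the product of the
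forms, and Alon's theorem applies. The forms $x_1+\dots+x_n-j$, $0\le j\le n$,
cover the cube with loads $1+1/n$.
\end{remark}

A {\em threshold gate} with Boolean inputs $y_j$ outputs $1$ if
$\sum w_jy_j\ge b$, and $0$ otherwise. The $w_j$ are its {\em weights}, and the
number of inputs is its {\em fan-in}. In a circuit of depth three, the
{\em bottom} gates read variables, the {\em middle} gates read variables and
bottom gates, and the output gate may read anything. The circuit is
{\em layered} if every gate reads only the level just below it. The number of
{\em wires} is the sum of the fan-ins. In a {\em majority circuit} all weights
are $\pm1$.

Paturi and Saks \cite{PS} showed that parity has layered majority circuits of
depth three with $O(n^{3/2})$ wires. Split the variables into $\sqrt n$ blocks.
The parity of a block is an alternating sum of $\sqrt n$ bottom gates. Then
$\sqrt n$ middle gates, each reading all the bottom gates, treat the sum of these
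parities in the same way. Impagliazzo, Paturi and Saks \cite{IPS} proved the
lower bounds $\Omega(n^{7/6})$ in general and $\Omega(n^{6/5})$ for layered
circuits. Recently Zhou and Li \cite{ZL} improved the exponent to $61/48$, and
then, using a slicing theorem of Wang and Zhang, to $4/3$. These lower bounds
allow arbitrary weights. Our main results concern small weights, and in
particular majority circuits.

\begin{theorem}\label{general}
There is an absolute constant $C$ such that the following holds for every fixed
$c\ge0$ and all large $n$. Suppose that a threshold circuit of depth three
computes the parity of $n$ bits, and that its weights are integers of absolute
value at most $L$ in the bottom gates and at most $n^c$ elsewhere. Then it has at
least $n^{7/5}/L^C$ wires.
\end{theorem}

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that the following holds. Suppose that a
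layered threshold circuit of depth three computes the parity of $n$ bits. Assume
that the bottom weights are integers of absolute value at most $L$, and that the
fan-ins of any two middle gates differ by a factor of at most $\rho$. Then the
circuit has at least $n^{3/2}/(\sqrt\rho\,L^C)$ wires. The middle and output
weights may be arbitrary real numbers.
\end{theorem}

\begin{remark}
The circuit of Paturi and Saks has $\rho=1$. Hence for $\rho=n^{o(1)}$ the exponent
$3/2$ in Theorem~\ref{uniform} is the correct one. Without an assumption on the
fan-ins we fall short of $3/2$, and we prove nothing about larger depths or large
bottom weights.
\end{remark}

The new step in both proofs is a restriction with {\em private variables}
(Lemma~\ref{restrict}). It simplifies every bottom gate, and it also makes a
prescribed set of bottom gates ignore each surviving variable. In this way every
middle gate of moderate fan-in loses a variable, and with it all correlation with
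parity. The step depends on the local nature of Theorem~\ref{cover}: no form is
allowed to fail, although the forms may be far more numerous than the variables
in any one of them.

Theorem~\ref{cover} is related to the essential covers of Linial and
Radhakrishnan \cite{LR}, and to the additive bases of Alon, Linial and Meshulam
\cite{ALM}. The recent work on additive bases and permanents \cite{ABC,WPC} may
well lead to sharper statements of this kind. We regard the theorem as a tool,
and our proof does not use that work.

Section 2 contains the proof of Theorem~\ref{cover}. In Section 3 we deduce the
restriction lemma, and then Theorems~\ref{uniform} and~\ref{general}.

\section{Proof of Theorem~\ref{cover}}

We make the forms nonzero modulo $p,p^2,p^3,\dots$ for a suitable prime $p$. At
each stage we first allow the variables to be arbitrary integers, and then
reproduce the resulting residues with zeros and ones. We need three lemmas.

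\begin{lemma}\label{tail}
Let $X_1,\dots,X_m\in[0,1]$ be random variables revealed in successive steps.
Suppose that the expectation of $X_k$ given the earlier steps is at most $c_k$,
where the $c_k$ are constants with $\sum c_k\le1$. Then $\sum X_k>4\ln n$ has
probability at most $n^{-5/2}$.
\end{lemma}

\begin{proof}
As $2^x\le1+x$ on $[0,1]$, we have $\E\,2^{\sum X_k}\le\prod(1+c_k)\le e$. Apply
Markov's inequality.
\end{proof}

\begin{lemma}\label{thin}
Let $p$ be a prime. Let $\cR$ be a family of forms in at most $n$ variables, with
loads at most $\theta$, in which no nonzero $a_{\ell i}$ is divisible by $p$. Let
$c_\ell\in\F_p$ for $\ell\in\cR$. Then there is a vector $u$ over $\F_p$ such that
the subfamily of forms with $\sum_i a_{\ell i}u_i=c_\ell$ has loads at most
$8\theta(\ln n)/p$.
\end{lemma}

\begin{proof}
Give $\ell$ the mass $1/|S_\ell|$, and call it {\em hit} if its equation holds.
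We choose $u_1,u_2,\dots$ in order. A form is decided at step $k$ if
$k=\max S_\ell$. The forms decided at step $k$ have total mass at most $\theta$,
and each is hit by exactly one value of $u_k$. So at least $p/2$ values hit a mass
of at most $\varepsilon=2\theta/p$. Choose $u_k$ uniformly among these values.

Fix a variable $i$. Let $m_k$ be the mass of the forms that contain $i$ and are
decided at step $k$, and let $\varepsilon X_k$ be the part of this mass that is
hit. Then $X_k\in[0,1]$, and its conditional expectation is at most
$2m_k/(p\varepsilon)=m_k/\theta$. Since $\sum m_k\le\theta$, Lemma~\ref{tail} and
a union bound over $i$ finish the proof.
\end{proof}

For a finite abelian $p$-group $H\cong\bigoplus_j\Z/p^{e_j}$ put
$d(H)=\sum_j(p^{e_j}-1)$. The group algebra $\F_p[H]$ is isomorphic to
$\F_p[y_1,y_2,\dots]/(y_j^{p^{e_j}})_j$, which is the coordinate ring of a
one-point multiset in the sense of \cite{KR}. It follows that a product of more
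than $d(H)$ factors $1-[g]$, $g\in H$, is zero in $\F_p[H]$. This is the argument
by which Olson \cite{Olson} proved that $d(H)$ is the greatest length of a
sequence in $H$ with no nonempty zero-sum subsequence. For a subgroup $K$,
concatenating such a sequence in $K$ with a lift of one in $H/K$ gives
\begin{equation}\label{super}
d(K)+d(H/K)\le d(H).
\end{equation}

Call a sequence $(g_i)_{i\in V}$ in $H$ {\em $\Lambda$-spread} if
$$c(K):=\#\{i\in V: g_i\notin K\}\ge\Lambda\, d(H/K)$$
for every subgroup $K$ of $H$. Taking $K=0$ we see that $d(H)\le|V|/\Lambda$.

The next lemma is a version for $p$-groups of the theorem of \cite{ALM} that
logarithmically many bases form an additive basis. The counting in its proof is
Karger's contraction argument \cite{Karger}.

\begin{lemma}\label{sums}
If $|V|\le n$ and $(g_i)_{i\in V}$ is $\Lambda$-spread in $H$, where
$\Lambda\ge200\ln^2n$, then every element of $H$ is a subset sum of the $g_i$.
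\end{lemma}

\begin{proof}
Call a subgroup {\em spanned} if it is generated by some of the $g_i$. We claim
that for every integer $\alpha\ge1$, at most $(n+1)^{4\alpha}$ spanned subgroups
$K$ have $c(K)\le\alpha\Lambda$.

Start with $J=0$. As long as $d(H/J)\ge2\alpha$, adjoin to $J$ a uniformly random
term $g_i\notin J$. By \eqref{super}, the integer $d(H/J)\le n$ decreases at every
step. Suppose that $c(K)\le\alpha\Lambda$ and that $J\subseteq K$ at present. Then
the next step leaves $K$ with probability $c(K)/c(J)\le\alpha/d(H/J)$. So the final
$J$ lies in $K$ with probability at least
$$\prod_{2\alpha\le d\le n}\Big(1-\frac\alpha d\Big)\ge n^{-2\alpha}.$$
On the other hand, a spanned subgroup containing the final $J$ is generated by
$J$ and fewer than $2\alpha$ terms. There are at most $(n+1)^{2\alpha}$ such
subgroups, and the claim follows.

Put $s=\lfloor\log_2n\rfloor+1$, and distribute $V$ at random into parts
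$V_1,\dots,V_s$. Let $K\ne H$ be spanned and let
$\alpha=\lceil c(K)/\Lambda\rceil$, so that $c(K)\ge\alpha\Lambda/2$. By
Chernoff's inequality, a given part has fewer than $c(K)/(2s)$ terms outside $K$
with probability at most $e^{-\alpha\Lambda/(16s)}\le(n+1)^{-7\alpha}$. By the
claim, there is a partition in which this never happens. Replacing a subgroup by
the span of the terms it contains does not change the set of terms outside it.
Hence every part is $2$-spread.

We now build subgroups $0=K_0\subseteq K_1\subseteq\cdots\subseteq K_s$. Given
$K_{k-1}$, let $B_k\subseteq V_k$ be a maximal set for which
$$P_k=\prod_{i\in B_k}(1-[g_i])\ne0\quad\text{in }\F_p[H/K_{k-1}].$$
Let $K_k$ be generated by $K_{k-1}$ and the $g_i$ with $i\in V_k\setminus B_k$.
As $V_k$ is $2$-spread,
$$2\,d(H/K_k)\le|B_k|\le d(H/K_{k-1}),$$
and therefore $K_s=H$. By maximality, $P_k[g_i]=P_k$ for $i\in V_k\setminus B_k$.
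So the support of $P_k$ contains a coset of $K_k/K_{k-1}$. This support consists
of subset sums over $B_k$. By induction, the subset sums over
$B_1\cup\dots\cup B_k$ contain a coset of $K_k$. Take $k=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Choose a prime $p$ with $L<p\le2L$, and put $T=\lceil2\ln n/\ln L\rceil$. For
$0\le t\le T$ let
$$\Lambda_t=4^{T-t}\cdot200\ln^2n,\qquad
\theta_t=\frac1{4p\Lambda_0(64\ln^2n)^T}\Big(\frac{64\ln^2n}{p}\Big)^t.$$
Since $T\ln\ln n=O(\ln L)$, we have $\theta_0\ge L^{-C_0}$ for an absolute constant
$C_0$. Since $64\ln^2n\le\sqrt L$, we have $\theta_T<1/n$. Also
\begin{equation}\label{param}
\Lambda_{t+1}\,p^{t+1}\theta_t\le1/4\qquad(0\le t<T).
\end{equation}
We prove the following statement. Its case $t=0$, $H=0$ is the theorem.

\begin{quote}\em
Let $|V|\le n$, let $H$ be a finite abelian group with $p^tH=0$, let
$(g_i)_{i\in V}$ be $\Lambda_t$-spread in $H$, and let $\gamma\in H$. Let $\cR$ be a
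family of forms in the variables $V$, with $|a_{\ell i}|\le L$ and loads at most
$\theta_t$. Then there is an $x\in\{0,1\}^V$ with $\sum x_ig_i=\gamma$ and
$\ell(x)\ne0$ for all $\ell\in\cR$.
\end{quote}

We use downward induction on $t$, and for fixed $t$ induction on $|V|$. If $t=T$,
then $\cR$ is empty and Lemma~\ref{sums} applies. If $V$ is empty, then $H=0$ and
$\cR$ is empty. So let $t<T$ and $V\ne\emptyset$.

\smallskip
{\em Step 1: splitting the variables.} Put
$$G=H\oplus(\Z/p^{t+1})^{\cR},\qquad g_i'=\big(g_i,(a_{\ell i})_{\ell\in\cR}\big)\in G.$$
For $U\subseteq V$ let $H_U$ be generated by the $g_i'$, $i\in U$. Start with $U=V$
and perform the following operations as long as one of them is possible.
\begin{itemize}
\item[(a)] If $K$ is a subgroup of $H_U$, and fewer than $\Lambda_{t+1}d(H_U/K)$
indices $i\in U$ have $g_i'\notin K$, delete all these indices from $U$.
\item[(b)] If $i\in U$ and
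$\sum_{\ell:\,i\in S_\ell}1/|S_\ell\cap U|>8\theta_t\ln n$, delete $i$ from $U$.
\end{itemize}
Each operation deletes at least one index. By \eqref{super}, the number $d(H_U)$
never increases, and (a) lowers it by at least $d(H_U/K)$. Since
$|\cR|\le\theta_t|V|$, the number of indices deleted by (a) is at most
$$\Lambda_{t+1}d(G)\le\Lambda_{t+1}\Big(\frac{|V|}{\Lambda_t}+p^{t+1}\theta_t|V|\Big)
\le\frac{|V|}2,$$
where we used \eqref{param}. Over all operations (b), a single form contributes at
most $1+\frac12+\dots+\frac1n\le2\ln n$ to the sums in question. So (b) deletes at
most $|\cR|/(4\theta_t)\le|V|/4$ indices. Thus the final set $U$ is nonempty, and
$E=V\setminus U$ is smaller than $V$.

\smallskip
{\em Step 2: the variables in $E$.} Let $K\subseteq H$ be generated by the $g_i$,
$i\in U$. The images of $(g_i)_{i\in E}$ are $\Lambda_t$-spread in $H/K$, because
every term outside a subgroup containing $K$ has its index in $E$. Apply the
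induction on $|V|$, with the same $t$, to $E$, $H/K$ and the forms with
$S_\ell\subseteq E$. We get values $x_i\in\{0,1\}$, $i\in E$, for which these forms
are nonzero and
$$\gamma-\sum_{i\in E}x_ig_i=\sum_{i\in U}z_ig_i$$
with some integers $z_i$. Substitute these values into the other forms. They
become a family $\cR'$ of forms in the variables $U$. As (b) no longer applies,
its loads are at most $8\theta_t\ln n$.

\smallskip
{\em Step 3: the variables in $U$.} Since $p^tH=0$, we may replace $z$ by
$z+p^tu$ for any integer vector $u$. For $\ell\in\cR'$, the congruence
$\ell(z+p^tu)\equiv0\pmod{p^{t+1}}$ holds for at most one value of
$\sum a_{\ell i}u_i$ modulo $p$. By Lemma~\ref{thin} we may therefore choose $z$ so
that the family
$$\cR''=\{\ell\in\cR':\ \ell(z)\equiv0\!\!\pmod{p^{t+1}}\}$$
has loads at most $64\theta_t(\ln^2n)/p=\theta_{t+1}$.

As (a) no longer applies, $(g_i')_{i\in U}$ is $\Lambda_{t+1}$-spread in $H_U$.
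Moreover $p^{t+1}H_U=0$. The statement for $t+1$ gives values $x_i\in\{0,1\}$,
$i\in U$, for which no member of $\cR''$ vanishes and
$$\sum_{i\in U}x_ig_i'=\sum_{i\in U}z_ig_i'.$$
The component in $H$ of this equation gives $\sum_{i\in V}x_ig_i=\gamma$. The other
components give $\ell(x)\equiv\ell(z)\pmod{p^{t+1}}$ for all $\ell\in\cR'$. Hence
the members of $\cR'\setminus\cR''$ do not vanish either.
\end{proof}

\section{Applications}

We put $C_1=C_0+2$. A {\em restriction} assigns Boolean values to some of the
variables. The other variables are called {\em live}. A restriction turns parity
into the parity of the live variables or its negation.

\subsection{Restrictions with private variables}

\begin{lemma}\label{restrict}
Consider threshold gates reading $x_1,\dots,x_n$, with integer weights of absolute
value at most $L$, and with at most $nD$ wires in total, where $D\ge1$. Let $N$ be
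a positive integer with $ND\le n/L^{C_1}$. Let $\Gamma_1,\dots,\Gamma_N$ be sets
of at most $ND$ gates each. Then there is a restriction with $N$ live variables
$v_1,\dots,v_N$, after which every gate depends on at most one variable, and no
gate in $\Gamma_t$ depends on $v_t$.
\end{lemma}

\begin{proof}
Let $V$ be the set of variables read by at most $2D$ gates, so that $|V|\ge n/2$.
Set the other variables to $0$. Let $S_g\subseteq V$ be the set of variables read
by the gate $g$, and put $f_g=|S_g|$. We ignore gates with $f_g=0$. Let
$\varepsilon=24ND/n$.

We choose $v_1,v_2,\dots$ in order. At step $t$, let $\cG_t$ consist of $\Gamma_t$
and of all gates that read one of $v_1,\dots,v_{t-1}$. Then $|\cG_t|\le3ND$. Call
$v\in V$ {\em admissible} if it has not been chosen yet and
$$\sum_{g\in\cG_t:\ v\in S_g}\frac1{f_g}\le\varepsilon.$$
The left-hand sides add up to at most $3ND$ over $v\in V$. So at least
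$n/2-n/8-N\ge n/4$ variables are admissible. Choose $v_t$ uniformly among them,
and put a {\em mark} on every gate of $\cG_t$ that reads $v_t$.

Fix $i\in V$. Let $\varepsilon X_t$ be the sum of $1/f_g$ over the gates that read
$i$ and receive a mark at step $t$. By admissibility, $X_t\le1$. A gate $g$ reads
$v_t$ with conditional probability at most $4f_g/n$. So the conditional expectation
of $X_t$ is at most $8D/(\varepsilon n)\le1/N$. Let $\mu_g$ be the final number of
marks on $g$. By Lemma~\ref{tail}, there is an outcome in which
\begin{equation}\label{marks}
\sum_{g:\ i\in S_g}\frac{\mu_g}{f_g}\le4\varepsilon\ln n\qquad\text{for all }i\in V.
\end{equation}

A gate reads at most $\mu_g+1$ live variables, and a gate in $\Gamma_t$ that reads
$v_t$ is marked. It therefore suffices to make every marked gate constant.

A marked gate $g$ reads at most $2\mu_g$ live variables, and $2\mu_g\le f_g/2$ by
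\eqref{marks}. The weighted sum of these variables ranges over an interval of
length at most $2L\mu_g$. Hence $g$ is constant unless the weighted sum of its
other variables takes one of at most $2L\mu_g$ integer values. Each such value
defines a form whose support has size at least $f_g/2$. By \eqref{marks}, the
family of all these forms has loads at most $16L\varepsilon\ln n\le L^{-C_0}$.
Theorem~\ref{cover} supplies the required values of the variables that are not
live.
\end{proof}

We now choose the sets $\Gamma_t$ for a circuit. Consider a layered circuit of
depth three with at most $nD$ wires, where $1\le D\le\sqrt n/L^{C_1}$. Assume that
its bottom weights are integers of absolute value at most $L$. It has fewer than
$n^2$ gates. Put
\begin{equation}\label{NMr}
N=\Big\lfloor\frac n{DL^{C_1}}\Big\rfloor,\qquad M=\frac{4n\ln n}N,\qquad r=\frac NM.
\end{equation}
Call a middle gate {\em narrow} if its fan-in is at most $k=nD/M=ND/(4\ln n)$, and
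{\em wide} otherwise. There are at most $M$ wide gates. We write
$[N]=\{1,\dots,N\}$.

\begin{lemma}\label{private}
Suppose that $r\ge64\ln n$. Then there are a restriction with live variables
$v_1,\dots,v_N$, and a nonempty set $R_h\subseteq[N]$ for each narrow gate $h$,
with the following properties.
\begin{itemize}
\item[(a)] Every bottom gate depends on at most one live variable.
\item[(b)] A narrow gate $h$ depends on no $v_t$ with $t\in R_h$.
\item[(c)] For every $U\subseteq[N]$ with $|U|\le N/2$, at most $32M$ narrow gates
have $|R_h\setminus U|<r/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Put each $t$ into each $R_h$ independently with probability $1/M$. Let $\Gamma_t$
be the set of bottom gates read by the narrow gates $h$ with $t\in R_h$. If $k_h$
is the fan-in of $h$, then the variables $(k_h/k)\mathbf 1_{t\in R_h}$ lie in
$[0,1]$, and their expectations add up to at most $nD/(kM)=1$. By
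Lemma~\ref{tail}, with probability $1-o(1)$ we have $|\Gamma_t|\le4k\ln n=ND$ for
all $t$.

Some $R_h$ is empty with probability at most $n^2e^{-r}=o(1)$. For given $U$ and
$h$, Chernoff's inequality bounds the probability of $|R_h\setminus U|<r/4$ by
$e^{-r/16}$. These events are independent for different $h$. So (c) fails with
probability at most
$$2^N\big(n^2e^{-r/16}\big)^{\lceil32M\rceil}\le2^Ne^{-rM}=(2/e)^N=o(1).$$
Fix a good outcome and apply Lemma~\ref{restrict}.
\end{proof}

By (a), every middle gate becomes a threshold function of the live variables.

\subsection{Circuits with comparable fan-ins}

We use the following theorem of Xie \cite{Xie}. There is an absolute constant
$C'$ such that, for large $N$, at least $N^{1-C'/\sqrt{\log N}}$ hyperplanes are
needed to separate strictly the two ends of every edge of the $N$-dimensional
cube. For $N\le n$ this number is at least $N/L$.

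\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $D=\sqrt{n/\rho}\,/L^{C_1+1}$, and suppose that the circuit has at most $nD$
wires. Every variable must be read, so $D\ge1$. In \eqref{NMr} we have
$N=\lfloor L\sqrt{n\rho}\rfloor$ and $r>\rho L$. Apply Lemma~\ref{private}, and let
$\chi=\pm1$ according as the restricted circuit outputs $1$ or $0$.

Suppose first that every middle gate is narrow. After a small shift of its
threshold, the output gate gives a linear combination $F$ of $1$ and the middle
gates such that $\chi F>0$ everywhere. But each middle gate ignores a live
variable, so it is orthogonal to $\chi$. Hence $\sum\chi F=0$, a contradiction.

Otherwise every middle gate has fan-in greater than $k/\rho$. So there are at most
$\rho M=\rho N/r<N/L$ middle gates. They are threshold functions of the live
variables, and we may assume that their hyperplanes contain no vertex. The two
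ends of every edge have different outputs, so some middle gate separates them.
This contradicts Xie's theorem.
\end{proof}

\subsection{General circuits}

When narrow and wide gates occur together, we look for a face of the cube on which
each middle gate either ignores a variable or is almost constant. We need two
classical tools.

The first is Bang's lemma \cite{Bang}. Given unit vectors $e_h$, real numbers
$b_h$ and $w>0$, there are signs $\epsilon_h$ such that $y=w\sum\epsilon_he_h$
satisfies $|\langle e_h,y\rangle-b_h|\ge w$ for all $h$. (Choose the signs to
maximize $\|y\|^2-2w\sum\epsilon_hb_h$.)

The second is Banaszczyk's theorem \cite{Ban}, combined with the rounding argument
of \cite{LSV}. Let $B$ be a real matrix with at most $n$ rows, whose columns have
Euclidean norm at most $\beta$. Then every vector $y$ with entries in $[-1,1]$ can
be rounded to a sign vector $z$ with $\|B(z-y)\|_\infty=O(\beta\sqrt{\ln n})$.

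Removing heavy columns before applying Bang's lemma is a device of Yehuda and
Yehudayoff \cite{YY}. The combination with Banaszczyk's theorem appears in
\cite{Xie}.

\begin{proof}[Proof of Theorem~\ref{general}]
By inserting gates of fan-in one we make the circuit layered. This at most triples
the number of wires. Suppose that the layered circuit has at most $nD$ wires, where
$D=n^{2/5}/L^{C_1+1}$. Then $N=\lfloor n^{3/5}L\rfloor$ and $r\ge n^{1/5}$. Put
$$C_2=132(2c+5),\qquad\eta=\frac{C_2\ln n}r.$$
Then $\eta\ln n=o(1)$ and
\begin{equation}\label{small}
M\eta^2=\frac{64C_2^2\,n^3\ln^5n}{N^5}\le L^{-4}.
\end{equation}

Apply Lemma~\ref{private}, and encode the live variables as
$z\in\{-1,1\}^N$. A middle gate $h$ outputs $\sigma_h(z)=1$ exactly when
$\langle a_h,z\rangle\ge b_h$, where $a_h$ is an integer vector with
$\|a_h\|_1\le n^{c+2}$. Let $\chi=\pm z_1\cdots z_N$ be the output, written as a
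sign. Moving the threshold of the output gate to a half-integer, we obtain
\begin{equation}\label{top}
\chi\Big(\sum_hw_h\sigma_h-b\Big)\ge\frac12\quad\text{everywhere},\qquad
\sum_h|w_h|\le n^{c+2}.
\end{equation}

\smallskip
{\em Step 1: removing heavy variables.} For $U\subseteq[N]$ write
$I=[N]\setminus U$. Let $A(U)$ consist of the wide gates and the narrow gates with
$|R_h\setminus U|<r/4$. This set grows with $U$, and $|A(U)|\le33M$ as long as
$|U|\le N/2$. Start with $U=\emptyset$. Whenever some $t\in I$ satisfies
$$\sum_{h\in A(U):\ a_h|_I\ne0}\frac{a_{ht}^2}{\|a_h|_I\|^2}>\eta,$$
move $t$ into $U$.

Each term of this sum is at most the resulting decrease of $\ln\|a_h|_I\|^2$,
except that the term equals $1$ when $a_h|_I$ becomes zero. As $a_h$ is an integer
vector, one gate contributes at most $1+\ln(n^{2c+4})\le(2c+5)\ln n$ over the whole
process. So as long as $|U|\le N/2$, we have
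$$|U|\le\frac{33M(2c+5)\ln n}\eta=\frac N4.$$
Hence the process stops with $|U|\le N/4$.

Set $z_t=1$ for $t\in U$. The gates of $A(U)$ with $a_h|_I=0$ are now constant. Let
$A$ be the set of the other gates of $A(U)$. After rescaling, a gate $h\in A$ tests
whether $\langle u_h,z\rangle\ge b_h'$, where $u_h\in\mathbb R^I$ is a unit vector.
We have
\begin{equation}\label{column}
\sum_{h\in A}u_{ht}^2\le\eta\qquad(t\in I).
\end{equation}

\smallskip
{\em Step 2: the directions of the face.} Put each element of $I$ into a set $Z$
independently with probability $\eta$. For a middle gate $h\notin A(U)$, the set
$Z$ misses $R_h$ with probability at most $e^{-\eta r/4}=n^{-C_2/4}$. For $h\in A$,
apply Lemma~\ref{tail} to the variables $\eta^{-1}u_{ht}^2\mathbf 1_{t\in Z}$. We
find a nonempty $Z$ that meets $R_h$ for all $h\notin A(U)$ and satisfies
\begin{equation}\label{noise}
\sum_{t\in Z}u_{ht}^2\le4\eta\ln n\le\frac12\qquad(h\in A).
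\end{equation}

\smallskip
{\em Step 3: the position of the face.} Let $Y=I\setminus Z$ and
$w=(66M\eta)^{-1/2}$. Apply Bang's lemma to the unit vectors
$e_h=u_h|_Y/\|u_h|_Y\|$, $h\in A$, with the correspondingly rescaled thresholds. It
gives a vector $y\in\mathbb R^Y$ with
$$|\langle u_h|_Y,y\rangle-b_h'|\ge w/2\qquad(h\in A).$$
By \eqref{column}, \eqref{noise} and the Cauchy--Schwarz inequality,
$$|y_t|\le w\sum_{h\in A}|e_{ht}|\le w\sqrt{33M}\sqrt{2\eta}=1.$$
Round $y$ to a sign vector, with error $O(\sqrt{\eta\ln n})$ in each of these inner
products. By \eqref{small} we have $w^2/\eta\ge L^4/66$, so the error is at most
$w/4$. Fix the variables in $Y$ at the rounded values.

\smallskip
{\em Step 4: correlation with parity.} Let the variables in $Z$ be independent
uniform signs. A gate $h\in A$ takes one fixed value unless
$|\sum_{t\in Z}u_{ht}z_t|\ge w/4$. By Hoeffding's inequality and \eqref{noise}, this
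has probability at most
$$2\exp\Big(-\frac{w^2}{128\,\eta\ln n}\Big)\le e^{-L^3}.$$
Since $\E\chi=0$, we get $|\E\,\chi\sigma_h|\le e^{-L^3}$ for $h\in A$. Every other
middle gate ignores some variable in $Z$, and so has $\E\,\chi\sigma_h=0$. Taking
expectations in \eqref{top} gives $1/2\le n^{c+2}e^{-L^3}$, which is false for
large $n$.
\end{proof}

\begin{remark}
The exponent $7/5$ comes from \eqref{small}, which needs $N$ to be somewhat larger
than $M^{3/2}$. Lemma~\ref{private} needs only $N\ge64M\ln n$, and this holds up
to $n^{3/2-o(1)}$ wires. So the remaining gap lies entirely in the simultaneous
treatment of wide and narrow middle gates.
\end{remark}

\end{document}
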